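# Guaranteeing teleportation via noisy channels: exact bounds from the induced multipartite entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teleportation with a two-qubit resource state that has become entangled with an inaccessible environment is studied for arbitrary noise. We find the exact range of the fidelity at given concurrence and given GHZ-type entanglement in three settings: an arbitrary environment, one environment qubit (3-tangle), and one local environment qubit per party (4-tangle). The ranges are obtained both for the standard protocol, above the classical threshold, and for the best deterministic protocol. The largest fidelity does not depend on the multipartite entanglement, whereas the fidelity guaranteed by the best protocol strictly increases with it. We also derive the concurrence after any two local channels with two Kraus operators each. This settles a monotonic relation between fidelity and 4-tangle that was inferred numerically for channels connecting amplitude damping and dephasing: we give a necessary and sufficient condition for it, and a counterexample.

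## I. Introduction

Quantum teleportation transfers an unknown qubit from Alice to Bob using a shared *resource state*, together with local operations and classical communication (LOCC) [1]. Noise makes the resource state mixed. The average fidelity is then governed by the singlet fraction [2], and can fall below the classical value $2/3$ while entanglement is still present [3].

The information that the concurrence $C$ [4] carries about the fidelity has been studied in detail. Verstraete and Verschelde showed that the singlet fraction ranges from $\max\{C,(1+C)/4\}$ to $(1+C)/2$ [5]. They also identified the optimal deterministic LOCC protocol, expressed its fidelity as a semidefinite program, and bounded it in terms of concurrence and negativity [6]. Other properties of the resource state, such as its purity, have been considered as well [7].

Multipartite entanglement enters when the purifying system is taken into account. If a third qubit is measured by a cooperating party, the fidelity is fixed by the concurrence and the 3-tangle [8,9], and noisy versions of such controlled teleportation have recently been analyzed [10]. For an environment that does not cooperate, Ishizaka showed that the singlet fraction of a Bell pair coupled to one environment qubit is determined by the distributed entanglement [11]. Brauer and Valdés-Hernández [12] considered partially entangled initial states and a family of *generalized channels* connecting amplitude damping and dephasing. They concluded that, at fixed concurrence, the members of this family that induce more GHZ-type entanglement give higher fidelity. Their argument is analytical for three qubits and rests on numerical sampling for four.

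This leaves open what holds outside that family, whether the effect survives optimization of the protocol, and whether the four-qubit statement is true. Here we answer these questions by determining every fidelity compatible with a given concurrence and a given tangle. For example, the concurrence alone guarantees a nonclassical fidelity in the standard protocol only for $C>1/2$ [5]. When the 3-tangle $\tau$ or the 4-tangle $\tau_4$ [13] induced by local noise is also known, we find that the exact conditions are

$$
2C+\tau>1\qquad\text{and}\qquad 2C+\sqrt{\tau_4}>1,
$$

respectively.

We begin with the two fidelities of interest (Sec. II), and obtain their ranges for an arbitrary environment (Sec. III). A single environment qubit leads to a stronger bound (Sec. IV). We then treat two local environment qubits and return to the generalized channels (Sec. V). Section VI collects the conclusions.

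## II. Teleportation protocols and maximal average fidelity

Let $\rho$ be the state of the resource qubits $A$ and $B$, and let $\mathcal F(\rho)$ be its largest overlap with a maximally entangled state. The standard protocol, with the local bases suitably aligned, has average fidelity $F_{\max}=(2\mathcal F+1)/3$. The best deterministic LOCC protocol has fidelity $F_{\rm opt}=(2\mathcal F^*+1)/3$, where $\mathcal F^*$ is the largest $\mathcal F$ reachable by trace-preserving LOCC [2]. We measure both by their *gains* over the classical value:

$$
\mathbb F_{\max}=\max\Big\{\frac23,F_{\max}\Big\}=\frac{2+G}{3},\qquad F_{\rm opt}=\frac{2+G^*}{3}.
\tag{1}
$$

Thus $G=\max\{0,2\mathcal F-1\}$ and $G^*=2\mathcal F^*-1$. Both are continuous in $\rho$, being suprema of expectation values of uniformly bounded operators.

In [12] the maximum is restricted to four fixed Bell states. With that restriction even a maximally entangled state can give fidelity $2/3$, so no entanglement measure can guarantee a gain. We therefore allow the alignment of bases, and return to the restricted quantity in Sec. V C.

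We use two results of [5,6]:

$$
G\le G^*\le C,\qquad
G^*=\min\{\operatorname{Tr}Z:\ Z\ge0,\ (\rho+Z)^\Gamma\ge0\},
\tag{2}
$$

where $\Gamma$ denotes partial transposition. The second identifies $G^*$ with the generalized robustness of entanglement.

Given local orthonormal bases, let $a,b,c,d$ be the populations of $|00\rangle,|01\rangle,|10\rangle,|11\rangle$, and let $z=|\rho_{01,10}|$. A local phase makes $\rho_{01,10}=z$. Following [6], Alice may apply the filter $\operatorname{diag}(x,1)$, with $0\le x\le1$, and if it fails the parties prepare $|01\rangle$. Twice the overlap of the resulting state with $(|01\rangle+|10\rangle)/\sqrt2$ is

$$
x^2b+c+2xz+(1-x^2)(a+b).
$$

For $x=1$ no operation is performed. Hence

$$
G^*\ge g(x)\equiv 2xz-x^2a-d,\qquad G\ge g(1).
\tag{3}
$$

To show that our bounds are attained we will use X states, whose only coherences are $\rho_{01,10}$ and $\rho_{00,11}$. For an X state with $a\ge d$ and $z>\sqrt{ad}$,

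$$
G=\max\{0,g(1)\},\qquad G^*=\max_{0\le x\le1}g(x).
\tag{4}
$$

To see this, put $z'=|\rho_{00,11}|$, so that $z'\le\sqrt{ad}<z\le\sqrt{bc}$. A maximally entangled state has amplitudes of equal modulus on $|00\rangle,|11\rangle$, and also on $|01\rangle,|10\rangle$. Therefore $\mathcal F$ is the larger of $(b+c)/2+z$ and $(a+d)/2+z'$. The latter is below $1/2$, which gives $G$.

For $G^*$, take in Eq. (2)

$$
Z=\begin{cases}
(z^2/a-d)\,|11\rangle\langle11|, & z\le a,\\[2pt]
(a-d)\,|11\rangle\langle11|+2(z-a)\,|\Psi^-\rangle\langle\Psi^-|, & z>a,
\end{cases}
$$

with $|\Psi^-\rangle$ the singlet. Both $2\times2$ blocks of $(\rho+Z)^\Gamma$ are positive semidefinite. The trace of $Z$ is $g(z/a)$ in the first case and $g(1)$ in the second, matching Eq. (3).

## III. Maximal average fidelity under arbitrary quantum channels

### A. Concurrence and residual entanglement

For a decomposition $\rho=\sum_\mu|v_\mu\rangle\langle v_\mu|$ into unnormalized vectors, define

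$$
T_{\mu\nu}=v_\mu^{\top}(\epsilon\otimes\epsilon)\,v_\nu,\qquad
\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\tag{5}
$$

The singular values $\lambda_1\ge\dots\ge\lambda_4$ of $T$, padded with zeros if necessary, do not depend on the decomposition. The concurrence [4] and the concurrence of assistance [14] are

$$
C=\max\{0,\lambda_1-\lambda_2-\lambda_3-\lambda_4\},\qquad
C_a=\lambda_1+\lambda_2+\lambda_3+\lambda_4.
\tag{6}
$$

They are the minimum and the maximum of $\sum_\mu|T_{\mu\mu}|$ over all decompositions. Since $M^\top\epsilon M=(\det M)\epsilon$, the $\lambda_i$ are invariant under local operators of unit determinant. For a Bell-diagonal operator they equal its eigenvalues.

We write

$$
\tau=C_a^2-C^2,\qquad \delta=1-C_a=1-\sqrt{C^2+\tau}.
\tag{7}
$$

If $\rho$ is purified by one qubit, $\tau=4\lambda_1\lambda_2$ is the 3-tangle [8]. For an environment of any dimension, $C_a^2-C^2$ is the residual entanglement that Yu and Song associated with GHZ-type correlations [15]. A trade-off between $C+C_a$ and the entanglement of $AB$ with a third qubit is given in [16].

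In any local bases, $T_{\mu\mu}=2(v_\mu^{00}v_\mu^{11}-v_\mu^{01}v_\mu^{10})$. The triangle and Cauchy–Schwarz inequalities then give

$$
2z-2\sqrt{ad}\ \le\ \sum_\mu|T_{\mu\mu}|\ \le\ 2\sqrt{ad}+2\sqrt{bc}.
$$

Using $2\sqrt{bc}\le1-a-d$, we obtain

$$
C\ge2z-2\sqrt{ad},\qquad (\sqrt a-\sqrt d)^2\le\delta.
\tag{8}
$$

The first inequality is a known concurrence estimate [17].

### B. A basis adapted to the resource state

We now choose the bases so that the first inequality in (8) is saturated. The idea comes from the variational characterization of the concurrence in [18]. Let $V=\mathsf I-2|\Psi^-\rangle\langle\Psi^-|$ be the swap operator. Suppose that $C>0$ and that $M_A,M_B\in SL(2,\mathbb C)$ satisfy

$$
C=-\operatorname{Tr}\big[V(M_A\otimes M_B)\,\rho\,(M_A\otimes M_B)^\dagger\big].
\tag{9}
$$

Such operators exist whenever $\rho$ has full rank. Indeed, $\rho$ can then be made Bell diagonal by local operators of unit determinant [18,19], and the weight $\lambda_1$ can be placed on the singlet.

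The matrix $R=M_A^\dagger M_B$ has unit determinant. Its singular values are thus $y^{1/2}$ and $y^{-1/2}$, where

$$
0<y\le1,\qquad y+y^{-1}=\operatorname{Tr}R^\dagger R.
\tag{10}
$$

Take its left and right singular vectors as the bases of $A$ and $B$. Then

$$
\begin{aligned}
(M_A\otimes M_B)^\dagger V(M_A\otimes M_B)&=(R\otimes R^\dagger)V\\
&=y|00\rangle\langle00|+y^{-1}|11\rangle\langle11|+|01\rangle\langle10|+|10\rangle\langle01|.
\end{aligned}
$$

Equations (9) and (8) now imply

$$
C\le2z-ya-d/y\le2z-2\sqrt{ad}\le C.
$$

Equality holds throughout, so

$$
d=y^2a,\qquad 2z=C+2ya,\qquad a(1-y)^2\le\delta.
$$

In these bases $g(x)=Cx-a(x-y)^2$. Substituting $x=y+t(1-y)$ in Eq. (3) gives

$$
G\ge C-\delta,\qquad
G^*\ge C\,[t+(1-t)y]-\delta t^2\quad(0\le t\le1).
\tag{11}
$$

### C. Exact range of the fidelity

Dropping the non-negative term containing $y$ and maximizing over $t$ yields $G^*\ge\mathcal L(C,\delta)$, where

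$$
\mathcal L(C,\delta)=\max_{0\le t\le1}(Ct-\delta t^2)=
\begin{cases}
C-\delta, & C\ge2\delta,\\[2pt]
C^2/(4\delta), & C<2\delta.
\end{cases}
\tag{12}
$$

By continuity, this bound and $G\ge C-\delta$ extend to entangled states of any rank.

To attain them, fix $0<C\le C_a\le1$. For each $a\in[0,\delta]$ there is an X state with

$$
d=0,\qquad z=C/2,\qquad 2\sqrt{bc}=C_a,\qquad b+c=1-a.
\tag{13}
$$

It has $\lambda_{1,2}=\sqrt{bc}\pm z$ and $\lambda_3=\lambda_4=0$, and hence the prescribed $C$ and $C_a$. By Eq. (4), its gains are $G=\max\{0,C-a\}$ and $G^*=\mathcal L(C,a)$. As $a$ runs from $0$ to $\delta$, they pass continuously from the upper bound $C$ to the lower bounds. We have proved the following.

**Result 1.** *Let $0<C\le1$, $0\le\tau\le1-C^2$, and $\delta=1-\sqrt{C^2+\tau}$. Every two-qubit state with concurrence $C$ and residual entanglement $\tau$ satisfies*

$$
\max\{0,C-\delta\}\le G\le C,\qquad \mathcal L(C,\delta)\le G^*\le C,
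\tag{14}
$$

*and every value in either interval is attained.*

For $C>0$, the function $\mathcal L$ strictly decreases with $\delta$. The guaranteed optimal fidelity therefore strictly increases with $\tau$. The standard protocol is guaranteed to exceed $2/3$ exactly when $C>\delta$, that is, when $2C+\tau>1$.

At $\tau=0$ the first bound reduces to $G\ge2C-1$, known from [5]. The second reduces to the value computed in [6] for mixtures of a Bell state and an orthogonal product state. Those mixtures thus minimize $F_{\rm opt}$ at fixed concurrence.

## IV. Fidelity and three-partite entanglement for an arbitrary interaction

Let the initial resource state be

$$
|\phi_0\rangle=\cos\phi\,|00\rangle+\sin\phi\,|11\rangle,\qquad \mathcal E_0=\sin2\phi,
\tag{15}
$$

with $0\le\phi\le\pi/2$. Let $B$ interact through an arbitrary unitary with a qubit $E_B$ prepared in $|0\rangle$. By the Schmidt decomposition across $A|BE_B$, every pure three-qubit state arises in this way, up to a unitary on $A$. Result 1 applies, but now $\rho$ has rank at most two. We will show that this keeps $y$ away from zero in Eq. (11).

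### A. A stronger bound from the 3-tangle

Assume $C>0$ and $\tau>0$. The state belongs to the GHZ class [20], so it can be written as

$$
|\psi\rangle=|f_0\rangle|g_1\rangle|e\rangle-|f_1\rangle|g_0\rangle|e'\rangle,
\tag{16}
$$

with unnormalized vectors satisfying $\det[f_0,f_1]=\det[g_0,g_1]=1$.

Two rescalings preserve this form. First, replacing $(f_0,f_1,e,e')$ by $(\xi f_0,f_1/\xi,e/\xi,\xi e')$, with $\xi$ complex, we arrange that $\|e\|=\|e'\|$ and $\langle e|e'\rangle\ge0$. Second, multiplying $f_0,g_0$ by a positive number and dividing $f_1,g_1$ by it, we arrange that $\|f_0\|\|g_0\|=\|f_1\|\|g_1\|$.

Take $M_A=[f_0,f_1]^{-1}$ and $M_B=[g_0,g_1]^{-1}$. They map $\rho$ to a Bell-diagonal operator with weights $\|e\|^2\pm\langle e|e'\rangle$, the larger one on the singlet. Hence Eq. (9) holds, and

$$
C=2\langle e|e'\rangle,\qquad C_a=2\|e\|^2.
$$

Define

$$
s=\|f_0\|\|f_1\|\|g_0\|\|g_1\|,\qquad
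w=\operatorname{Re}\big(\langle f_0|f_1\rangle\langle g_1|g_0\rangle\big).
$$

The Gram matrices $\Omega_f$ and $\Omega_g$ of the two pairs of vectors have unit determinant. We may therefore write $\|f_0\|\|f_1\|=\cosh\theta_f$ and $|\langle f_0|f_1\rangle|=\sinh\theta_f$, and likewise for $g$. It follows that

$$
s-w\ge\cosh(\theta_f-\theta_g)\ge1.
\tag{17}
$$

A $2\times2$ matrix of unit determinant has the same trace as its inverse, so Eq. (10) becomes

$$
y+y^{-1}=\operatorname{Tr}(\Omega_f^{-1}\Omega_g^{-1})=\operatorname{Tr}(\Omega_f\Omega_g)=2(s+w).
\tag{18}
$$

Finally, the normalization of (16) gives

$$
\begin{aligned}
1&=\tfrac12C_a\big(\|f_0\|^2\|g_1\|^2+\|f_1\|^2\|g_0\|^2\big)-Cw\\
&\ge C_as-Cw\\
&=\tfrac12(C_a-C)(s+w)+\tfrac12(C_a+C)(s-w).
\end{aligned}
\tag{19}
$$

Combining Eqs. (17)–(19), we find $y+y^{-1}\le2(2-C-C_a)/(C_a-C)$. Since $y\le1$, this is equivalent to

$$
y\ge y_*\equiv\frac{\sqrt{1-C}-\sqrt\delta}{\sqrt{1-C}+\sqrt\delta}.
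\tag{20}
$$

Equation (11) now gives $G^*\ge\mathcal L_3(C,\delta)$, where

$$
\begin{aligned}
\mathcal L_3(C,\delta)&=\max_{0\le t\le1}\big\{C[t+(1-t)y_*]-\delta t^2\big\}\\[4pt]
&=\begin{cases}
C-\delta, & C\ge\delta+\sqrt{\delta(1-C)},\\[4pt]
\dfrac{C(1-\delta)}{(\sqrt{1-C}+\sqrt\delta)^2}, & \text{otherwise}.
\end{cases}
\end{aligned}
\tag{21}
$$

For $\tau=0$ the last expression equals $\mathcal L(C,\delta)$, so in that case the bound follows from Result 1.

### B. Exact range of the fidelity

Consider the states

$$
\big(\sqrt b\,|01\rangle+\sqrt c\,|10\rangle\big)|0\rangle+\big(\sqrt a\,|00\rangle+\sqrt d\,|11\rangle\big)|1\rangle,
\tag{22}
$$

with $a\ge d$, $b\ge c$, $4\sqrt{bc}=C_a+C$, and $4\sqrt{ad}=C_a-C$. Here $T=\operatorname{diag}(-2\sqrt{bc},2\sqrt{ad})$, so $C$ and $C_a$ take the prescribed values. Normalization requires

$$
(\sqrt a-\sqrt d)^2+(\sqrt b-\sqrt c)^2=\delta,
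$$

which leaves $\delta'=(\sqrt a-\sqrt d)^2\in[0,\delta]$ free.

The resource state is an X state with $g(x)=Cx-(x\sqrt a-\sqrt d)^2$, and Eq. (4) applies. At $\delta'=0$ both gains equal $C$. At $\delta'=\delta>0$ we have $(\sqrt a+\sqrt d)^2=1-C$, hence $\sqrt{d/a}=y_*$. The maximum of $g$ lies at $x\ge y_*$, so $G^*=\mathcal L_3(C,\delta)$, while $G=\max\{0,C-\delta\}$. Intermediate values follow by continuity.

**Result 2.** *Let $0<C\le1$, $0\le\tau\le1-C^2$, and $\delta=1-\sqrt{C^2+\tau}$. For pure three-qubit states with resource concurrence $C$ and 3-tangle $\tau$,*

$$
\max\{0,C-\delta\}\le G\le C,\qquad \mathcal L_3(C,\delta)\le G^*\le C,
\tag{23}
$$

*and every value in either interval is attained.*

Raising $\tau$ lowers $\delta$ and raises $y_*$, so $\mathcal L_3$ strictly increases with the 3-tangle. The effect is pronounced for weakly entangled resources. As $C\to0$, the guaranteed gain behaves as $C^2/4$ for W-type states ($\tau=0$). For fixed $0<\tau<1$ it is instead linear in $C$:

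$$
\mathcal L_3\sim\frac{C\sqrt\tau}{\big(1+\sqrt{1-\sqrt\tau}\,\big)^2}.
$$

## V. Fidelity and four-partite entanglement for arbitrary local interactions

Now let both qubits of (15) interact, through arbitrary unitaries, with their own environment qubits $E_A$ and $E_B$. With $Q_\alpha$ and $K_\beta$ the corresponding Kraus operators,

$$
|\psi\rangle=\sum_{\alpha,\beta=0}^1(Q_\alpha\otimes K_\beta)|\phi_0\rangle\,|\alpha\beta\rangle_{E_AE_B}.
\tag{24}
$$

These are exactly the four-qubit states of Schmidt rank at most two across $AE_A|BE_B$. Their 4-tangle is $\tau_4=|\psi^\top\epsilon^{\otimes4}\psi|^2$ [13].

### A. Concurrence under two local channels

Define $2\times2$ matrices by $(A_k)_{i\alpha}=\langle i|Q_\alpha|k\rangle$ and $(B_k)_{j\beta}=\langle j|K_\beta|k\rangle$. With $c_0=\cos\phi$ and $c_1=\sin\phi$, Eq. (5) for the vectors $(Q_\alpha\otimes K_\beta)|\phi_0\rangle$ reads

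$$
T=\sum_{k,l}c_kc_l\,(A_k^\top\epsilon A_l)\otimes(B_k^\top\epsilon B_l).
$$

The terms with $k=l$ are multiples of $\epsilon\otimes\epsilon$. For the others, write $A_0^\top\epsilon A_1=S_A+m_A\epsilon$ with $S_A$ symmetric, so that $A_1^\top\epsilon A_0=-S_A+m_A\epsilon$, and likewise for $B$. Here $S_A$ is the matrix of the quadratic form $\det(\xi_0Q_0+\xi_1Q_1)$. The mixed products cancel, leaving

$$
T=\mathcal E_0\,S_A\otimes S_B+h\,\epsilon\otimes\epsilon
\tag{25}
$$

for some scalar $h$. Contracting with $\epsilon\otimes\epsilon$ gives $\psi^\top\epsilon^{\otimes4}\psi=4h$, so $\sqrt{\tau_4}=4|h|$.

By Takagi's factorization, unitary changes of the environment bases turn $S_A$ and $S_B$ into diagonal matrices with entries $\alpha_1\ge\alpha_2\ge0$ and $\beta_1\ge\beta_2\ge0$. They change $h$ only by a phase, which we absorb into it. Then $T=T_1\oplus T_2$, with

$$
T_1=\begin{pmatrix}\mathcal E_0\alpha_1\beta_1&h\\h&\mathcal E_0\alpha_2\beta_2\end{pmatrix},\qquad
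T_2=\begin{pmatrix}\mathcal E_0\alpha_1\beta_2&-h\\-h&\mathcal E_0\alpha_2\beta_1\end{pmatrix}.
\tag{26}
$$

The blocks have the same determinant $D$. Their squared Frobenius norms $n_i=\operatorname{Tr}T_i^\dagger T_i$ satisfy

$$
n_1-n_2=\mathcal E_0^2(\alpha_1^2-\alpha_2^2)(\beta_1^2-\beta_2^2)\ge0.
$$

Hence $T_1$ has singular values $\lambda_1,\lambda_4$, and $T_2$ has $\lambda_2,\lambda_3$. This gives the closed form

$$
C=\max\Big\{0,\sqrt{n_1-2|D|}-\sqrt{n_2+2|D|}\Big\}.
\tag{27}
$$

If $B$ is noiseless, it reduces to $C=\mathcal E_0(\alpha_1-\alpha_2)$, in agreement with the factorization law of [21].

The trace norm of each block obeys $\|T_i\|_1\ge|\operatorname{Tr}(T_i\sigma^x)|=2|h|$. If $C>0$, then

$$
C_a-C=2(\lambda_2+\lambda_3+\lambda_4)\ge2\|T_2\|_1\ge4|h|.
$$

If $C=0$, then $C_a=\|T_1\|_1+\|T_2\|_1\ge4|h|$. Thus *every state of the form (24) satisfies*

$$
C+\sqrt{\tau_4}\le C_a.
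\tag{28}
$$

Locality of the interactions is essential here. A product of Bell pairs on $AB$ and on $E_AE_B$ has $C=\tau_4=1$.

### B. Exact range of the fidelity

Equation (28) gives $\delta\le\delta_4\equiv1-C-\sqrt{\tau_4}$. The bounds (14) therefore hold with $\delta_4$ in place of $\delta$. It remains to show that local interactions attain them.

Fix $C>0$ and $\tau_4$ with $\kappa=C+\sqrt{\tau_4}\le1$. Put $\gamma=\sqrt{C/\kappa}$ and $\eta=\sqrt{1-\gamma^2}$, and define

$$
|e\rangle=\gamma|0\rangle+\eta|1\rangle,\qquad
|n\rangle=\frac{\eta|00\rangle-\gamma|01\rangle-\gamma|10\rangle}{\sqrt{1+\gamma^2}}.
$$

For $a\in[0,\delta_4]$, choose $b,c$ with $b+c=1-a$ and $2\sqrt{bc}=\kappa$. In the qubit order $ABE_AE_B$, let

$$
|\psi\rangle=\sqrt b\,|01\rangle|0,e\rangle+\sqrt c\,|10\rangle|e,0\rangle+\sqrt a\,|00\rangle|n\rangle.
\tag{29}
$$

Each computational-basis term has either $AE_A$ or $BE_B$ in $|00\rangle$. The Schmidt rank across $AE_A|BE_B$ is therefore at most two, and the state has the form (24).

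The vector $|n\rangle$ is orthogonal to $|0,e\rangle$ and $|e,0\rangle$, whose mutual overlap is $\gamma^2$. The resource state is thus the X state (13), with $C_a=\kappa$. Only the pairing of the first two terms of (29) contributes to the 4-tangle, and it gives

$$
|\psi^\top\epsilon^{\otimes4}\psi|=2\sqrt{bc}\,\eta^2=\kappa-C,
$$

as required. Varying $a$ covers both intervals, as in Sec. III C.

**Result 3.** *Under local interactions with two environment qubits, the possible pairs with $C>0$ are exactly those with $C+\sqrt{\tau_4}\le1$. For each such pair,*

$$
\begin{gathered}
\max\{0,\,2C+\sqrt{\tau_4}-1\}\le G\le C,\\
\mathcal L\big(C,\,1-C-\sqrt{\tau_4}\big)\le G^*\le C,
\end{gathered}
\tag{30}
$$

*and every value in either interval is attained.*

The same bounds hold when $AB$, $E_A$, and $E_B$ start in uncorrelated mixed states, if $\sqrt{\tau_4}$ is extended by its convex roof. The final state is then a mixture of states (24). Equation (28) survives the averaging because $C$ is convex and $C_a$ is concave.

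### C. Parallel generalized noisy channels

We finally examine the four-qubit statement of [12] in its original setting. The Kraus operators on $A$ are

$$
Q_0=\begin{pmatrix}1&0\\0&\sqrt q\end{pmatrix},\qquad
Q_1=\sqrt p\begin{pmatrix}0&\cos\zeta_A\\0&\sin\zeta_A\end{pmatrix},\qquad q=1-p,
\tag{31}
$$

and those on $B$ have $\zeta_B$ in place of $\zeta_A$. We fix $0<p<1$ and $0<\phi<\pi/2$, and vary $\zeta_A,\zeta_B\in[0,\pi/2]$. Set

$$
X=\sin\zeta_A\sin\zeta_B,\qquad Y=\cos\zeta_A\cos\zeta_B,\qquad k=q\tan\phi.
$$

Since $Y\pm X=\cos(\zeta_A\mp\zeta_B)$, the pair $(X,Y)$ fills the triangle $X,Y\ge0$, $X+Y\le1$.

The fidelity studied in [12] is $\max\{2/3,F_{\Phi^+}\}$, where $F_{\Phi^+}$ refers to the Bell state $(|00\rangle+|11\rangle)/\sqrt2$. In our variables, the expressions derived there read

$$
\begin{aligned}
3F_{\Phi^+}-2&=\mathcal E_0q-p\sin^2\!\phi\,\big[1+q(Y^2-X^2)-p(X+Y)^2\big],\\
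\sqrt{\tau_4}&=\mathcal E_0\,p\,(X+2kY).
\end{aligned}
\tag{32}
$$

The concurrence, evaluated numerically in [12], follows from Sec. V A. The matrix $S_A$ is real, with eigenvalues $(\sqrt q\pm r_A)/2$, where $r_A=\sqrt{q+p\sin^2\zeta_A}$, and similarly for $S_B$. Diagonalizing both by rotations gives real blocks of the form (26), with these signed eigenvalues in place of $\alpha_i,\beta_i$. Their determinant is $(\mathcal E_0^2p^2X^2-\tau_4)/16\le0$. Hence $\lambda_1-\lambda_4$ is the trace of $T_1$, and $\lambda_2+\lambda_3$ is the eigenvalue gap of $T_2$. This gives

$$
C=\frac12\max\Big\{0,\ \mathcal E_0(q+r_Ar_B)-\sqrt{\mathcal E_0^2\,q\,(r_A-r_B)^2+\tau_4}\Big\}.
\tag{33}
$$

Put $u=r_Ar_B=\sqrt{q+pX^2-pqY^2}\ge q$. From $(r_A^2-q)(r_B^2-q)=p^2X^2$ we get $q(r_A-r_B)^2=(u-q)^2-p^2X^2$. A positive concurrence can therefore be written as $C=\mathcal E_0(q-m)$, where $m$ is the non-negative root of

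$$
W\equiv p^2kY(X+kY)-m(m+u-q)=0.
\tag{34}
$$

Fixing $C$ amounts to fixing $m$.

For $m=0$ the level set is the edge $Y=0$, along which both quantities in (32) strictly increase with $X$.

For $m>0$, the function $W$ is negative at $Y=0$, and $\partial_YW>0$ for $Y>0$. On the edge $X+Y=1$ we have $u=q+pX$, so there $W=(pkY-m)(pkY+m+pX)$. A nonempty level set is consequently the graph of a smooth function $Y(X)>0$ on the interval $0\le X\le1-m/(pk)$. Its slope is

$$
\frac{dY}{dX}=\frac{mX-pkuY}{\mathcal D},\qquad \mathcal D=pku(X+2kY)+mqY>0.
$$

Differentiating Eq. (32) along this curve yields

$$
\frac{d\sqrt{\tau_4}}{dX}=\frac{\mathcal E_0p}{\mathcal D}\big(pkuX+2kmX+mqY\big)>0
\tag{35}
$$

and

$$
\frac{dF_{\Phi^+}}{dX}=\frac{2p^2\sin^2\!\phi}{3\mathcal D}\Big[ku\,(X^2+2kXY+\omega Y^2)+m\,(X^2+XY+qY^2)\Big],
\tag{36}
$$

where $\omega=2kp+q-p$.

If $\omega\ge0$, the derivative (36) is positive everywhere. If $\omega<0$, consider $X=0$, where the bracket equals $Y^2(ku\omega+mq)$. As $Y\to0$ we have $m\to0$ and $u\to\sqrt q$. The bracket is therefore negative for small $Y>0$, where $C>0$. This proves the following criterion.

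**Result 4.** *For parallel generalized channels, $F_{\Phi^+}$ is a strictly increasing function of $\tau_4$ at every fixed nonzero concurrence if and only if*

$$
2p(1-p)\tan\phi\ \ge\ 2p-1.
\tag{37}
$$

The condition holds for every initial state when $p\le1/2$. For a maximally entangled initial state it holds exactly when $p\le1/\sqrt2$. It proves the conclusion of [12] for seven of the nine pairs $(\phi,p)$ sampled there.

The monotonic relation can also fail above the classical threshold. Take the sampled values $\phi=\pi/6$ and $p=3/4$, with $\zeta_A=0$ and $\zeta_B=\pi/3$. Then $X=0$, $Y=1/2$, $u=\sqrt{13}/8$, and $\omega=(\sqrt3-4)/8$. Equation (34) gives $m\le pkY=3k/8$, so

$$
ku\omega+mq\le\frac{k}{64}\big[6-\sqrt{13}\,(4-\sqrt3)\big]<0,
$$

while

$$
3F_{\Phi^+}-2=\frac{16\sqrt3-21}{128}>0.
$$

Moving slightly from this point along the curve of constant concurrence raises the 4-tangle and lowers a fidelity that remains above $2/3$.

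## VI. Closing remarks

We determined which teleportation fidelities are compatible with a given concurrence and a given amount of GHZ-type entanglement shared with the environment. The ranges (14), (23), and (30) are exact when the initial state and the interactions are allowed to vary. For a prescribed initial state or a particular family of channels the bounds remain valid, although they need not be attained.

The three settings lead to the same conclusion: *at fixed nonzero concurrence, the induced GHZ-type entanglement strictly raises the worst-case fidelity of the optimal protocol, and leaves the best case, $(2+C)/3$, unchanged.* When the tangle takes the largest value allowed by $C$, each range shrinks to a single point, which the standard protocol already reaches. The guarantees require no access to the environment. They are achieved with a choice of local bases and at most one local filter.

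This gives the effect observed in [12] a form that holds for arbitrary noise. Since the upper bound is attained at every value of the tangle, the tangle cannot in general rank two individual channels. For parallel generalized channels it does order the fidelities $F_{\Phi^+}$ at fixed concurrence, precisely in the region (37).
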